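\documentclass[10pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage[a4paper]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\G}{\mathcal G}
\newcommand{\OO}{\mathcal O}
\newcommand{\Q}{\mathcal Q}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\al}{\mathrm c}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
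\newtheorem{example}[lemma]{Example}

\title[A short proof of the Wedderburn decomposition of $\Q^F(\G)$]{A short proof of Forr\'as's theorem on total rings of quotients of Iwasawa algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16H10, 11R23, 16S36}
\keywords{Iwasawa algebra, Wedderburn decomposition, skew Laurent polynomials}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime, $F/\QQ_p$ a finite extension, and $\G=H\rtimes\ZZ_p$ with $H$ finite. Under a ramification hypothesis, Forr\'as described the simple components of the total ring of quotients of $\OO_F\llbracket\G\rrbracket$ by means of skew power series rings. We give a short proof of his theorem by decomposing the group algebra of the discrete group $H\rtimes\ZZ$ and extending scalars. An example shows that the hypothesis cannot be dropped.
\end{abstract}

\maketitle

\section*{Introduction}

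Fix an odd prime $p$ and a finite extension $F/\QQ_p$. Consider a profinite group $\G=H\rtimes\Gamma$, where $H$ is finite and $\Gamma\simeq\ZZ_p$ has topological generator $\gamma$. By a result of Ritter and Weiss \cite{RW}, the total ring of quotients $\Q^F(\G)$ of $\OO_F\llbracket\G\rrbracket$ is semisimple. Its simple components come from the set $\Irr(\G)$ of irreducible characters with open kernel. Namely, for $\chi\in\Irr(\G)$, let $\epsilon_\chi$ be the sum of those primitive central idempotents of $F[H]$ on which $\chi$ does not vanish. The component belonging to $\chi$ is
\[\Q^F(\G)\epsilon_\chi\simeq M_{n_\chi}(D_\chi),\]
with $D_\chi$ a skew field of Schur index $s_\chi$. An irreducible constituent $\eta$ of $\res^\G_H\chi$ likewise determines a component $M_{n_\eta}(D_\eta)$ of $F[H]$, with $D_\eta$ a skew field of Schur index $s_\eta$. The problem is to express the first set of data through the second.

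Write $F(\eta)$ and $F_\chi$ for the fields generated over $F$ by the values of $\eta$ and of $\res^\G_H\chi$. Lau \cite{Lau} solved the problem for pro-$p$ groups over $\QQ_p$. For arbitrary $\G$, Nickel \cite[\S1]{Nic} found the centre of $D_\chi$ and showed that $n_\eta\mid n_\chi$ and $s_\chi\mid s_\eta(F(\eta):F_\chi)$. Forr\'as \cite{For} then obtained the theorem below.

To state it, put ${}^\gamma\eta(h)=\eta(\gamma h\gamma^{-1})$, and let $v_\chi$ be the least positive integer for which
\[{}^{\gamma^{v_\chi}}\eta=\tau\circ\eta\]
with some, necessarily unique, $\tau\in\Gal(F(\eta)/F)$. Extend $\tau$ to an automorphism of $D_\eta$ of the same order. Lemma~\ref{lem:tau} shows that this is possible. Any such extension may be taken, in particular the one constructed in \cite[\S2]{For}.

\begin{theorem*}[Forr\'as]
Let $\chi\in\Irr(\G)$, and let $\eta$ be an irreducible constituent of $\res^\G_H\chi$. If $F(\eta)/F_\chi$ is totally ramified, then
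\begin{enumerate}
\item $n_\chi=n_\eta v_\chi$,
\item $s_\chi=s_\eta(F(\eta):F_\chi)$,
\item $D_\chi\simeq\Quot\big(\OO_{D_\eta}[[X;\tau,\tau-\id]]\big)$.
\end{enumerate}
\end{theorem*}

In (iii), power series over the maximal order $\OO_{D_\eta}$ are multiplied according to the rule $(1+X)a=\tau(a)(1+X)$; see \cite{Ven,SV} for the general theory of such rings.

The main step in \cite{For} is to show that an indecomposable idempotent of $F[H]$ stays indecomposable in $\Q^F(\G)$. This is translated into a system of linear equations over a skew field, then into a statement on a cyclic algebra, and then into the computation of an order in a norm factor group, which uses the Tate cohomology of local units. The skew power series ring is matched with $D_\chi$ afterwards.

We dispense with this step. Before any completion, the $\chi$-part of the group algebra of $H\rtimes\gamma^\ZZ$ is already a ring of matrices of size $n_\eta v_\chi$ over the skew Laurent polynomial ring $D_\eta[u^{\pm1};\tau]$. Once $u$ is suitably scaled, extension of scalars and the substitution $u=1+X$ give
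\[\Q^F(\G)\epsilon_\chi\simeq M_{n_\eta v_\chi}\Big(\Quot\big(\OO_{D_\eta}[[X;\tau,\tau-\id]]\big)\Big).\]
The skew power series ring is a domain, because modulo a prime element of $\OO_{D_\eta}$ it becomes an ordinary power series ring over a finite field. All three assertions can then be read off. Besides textbook algebra and local field theory, the only input is Witt's bound on $p$-adic Schur indices, which \cite{For} needs as well. No result of \cite{RW,Lau,Nic,For} is used in the proof.

Several ideas are taken from earlier work. The element $u$, obtained from the Skolem--Noether theorem, is Forr\'as's $\gamma''_\eta$, and the substitution $u=1+X$ is also his \cite[Definition~5.4, Proposition~6.9]{For}. Section~\ref{sec:prelim} reproves what we need of \cite[Propositions~2.7, 4.5, 5.3]{For}. Cutting down by an idempotent of $F[H]$ is standard Clifford theory, employed in this setting in \cite{Lau,Nic}. That the skew power series ring is a domain is noted in \cite[\S3]{For}, with reference to \cite[Corollary~2.10]{Ven}, but is not used there to prove indecomposability. The scaling of $u$ is not addressed in \cite{For}. Its closest relative is \cite[Lemma~1.2]{Nic}, which concerns the centre and is proved by Galois cohomology; we compare two character values instead.

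As for the ramification hypothesis, the sequel \cite[Theorem~1.1]{For2} asserts (i)--(iii) without it, taking the totally ramified case from \cite{For}, and \cite{For3} adapts the methods of both papers to higher dimension. However, Example~\ref{ex:unramified} shows that (i) and (ii) can fail when $F(\eta)/F_\chi$ is unramified, so the hypothesis has to be kept.

Section~\ref{sec:prelim} sets up the automorphism $\tau$. Section~\ref{sec:skew} treats the skew power series ring, and Section~\ref{sec:discrete} the group algebra of $H\rtimes\gamma^\ZZ$. The two are put together in Section~\ref{sec:proof}, which ends with the example.

\subsection*{Notation and conventions}
We write $\Quot(R)$ for the localisation of a ring $R$ at its central regular elements. Domains need not be commutative. Given an automorphism $\tau$ of $R$, the ring $R[u^{\pm1};\tau]$ is $\bigoplus_{j\in\ZZ}Ru^j$ with $ua=\tau(a)u$ for $a\in R$. Characters take values in an algebraic closure $F^\al$, with $p$-adic absolute value $|\cdot|$, and are extended $F$-linearly to group algebras. A bar denotes a residue field or a reduction.

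\section{Algebraic preliminaries}\label{sec:prelim}

Choose $n_0$ such that $\gamma_0=\gamma^{p^{n_0}}$ is central in $\G$, and put
\[T=\gamma_0-1,\qquad \Lambda_0=\OO_F\llbracket\Gamma^{p^{n_0}}\rrbracket=\OO_F[[T]],\qquad L=\Frac(\Lambda_0).\]
If a $\Lambda_0$-algebra $R$ is free of finite rank, then $\Quot(R)=L\otimes_{\Lambda_0}R$, because regular elements of a finite dimensional $L$-algebra are units. This applies to $\OO_F\llbracket\G\rrbracket$, which has the basis $h\gamma^i$ with $h\in H$ and $0\le i<p^{n_0}$. The same elements form a basis of the group algebra $B=F[H\rtimes\gamma^\ZZ]=\bigoplus_{i\in\ZZ}F[H]\gamma^i$ over $F[\gamma_0^{\pm1}]$. Hence
\begin{equation}\label{eq:base-change}
\Q^F(\G)=L\otimes_{F[\gamma_0^{\pm1}]}B.
\end{equation}

We fix $\chi$ and $\eta$, and abbreviate
\begin{gather*}
K=F(\eta),\qquad k=F_\chi,\qquad D=D_\eta,\qquad n=n_\eta,\qquad s=s_\eta,\\
v=v_\chi,\qquad d=(K:k),\qquad N=p^{n_0}/v.
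\end{gather*}
The norm and trace of $K/k$ are denoted by $\Nm$ and $\Tr$. Let $\epsilon$ be the primitive central idempotent of $F[H]$ belonging to $\eta$, and set $\epsilon_i=\gamma^i\epsilon\gamma^{-i}$. We identify $A=F[H]\epsilon$ with $M_n(D)$, and its centre with $K$ by $x\mapsto\eta(x)/\eta(1)$.

\begin{lemma}\label{lem:clifford}\leavevmode
\begin{enumerate}
\item The group $\Gal(K/k)$ is generated by $\tau$. Both $d$ and $N$ are powers of $p$, and $d\mid N$.
\item We have $\epsilon_i=\epsilon$ if $v\mid i$, and $\epsilon\epsilon_i=0$ otherwise. Moreover, $\epsilon_\chi=\epsilon_0+\dots+\epsilon_{v-1}$.
\item Conjugation by $\gamma^v$ preserves $A$ and induces $\tau$ on its centre $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
The action of $\gamma$ on characters commutes with the Galois action. So the integers $i$ for which ${}^{\gamma^i}\eta$ is Galois conjugate to $\eta$ over $F$ form a group, which is $v\ZZ$, and ${}^{\gamma^{vj}}\eta=\tau^j\circ\eta$. By Clifford's theorem, $\res^\G_H\chi$ is a multiple of the sum over the $\gamma$-orbit of $\eta$. Thus $\sigma\in\Gal(K/F)$ is trivial on $k$ if and only if $\sigma\circ\eta$ lies in this orbit, that is, if and only if $\sigma\in\langle\tau\rangle$. The orbit therefore has length $vd$, and this divides $p^{n_0}$ since $\gamma_0$ fixes $\eta$. This proves (i). It also proves (ii), as the primitive central idempotents of $F[H]$ correspond to the Galois orbits in $\Irr(H)$. Finally, (iii) follows from $\epsilon_v=\epsilon$ and the identity $\eta(\gamma^vx\gamma^{-v})=\tau(\eta(x))$ for $x\in F[H]$.
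\end{proof}

We recall two classical results. Witt \cite[Satz~10]{Witt} proved that over a finite extension of $\QQ_p$, with $p$ odd, the Schur index of an irreducible character of a finite group divides $p-1$. In particular, \emph{$s$ is coprime to $d$}. By Hasse's theory \cite[\S\S12--14, 31]{Rei}, the Brauer group of a $p$-adic field is identified with $\QQ/\ZZ$ by an invariant $\inv$, whose order is the Schur index and which is multiplied by the degree under finite extension of scalars. Moreover, $D$ has a unique maximal order $\OO_D$, whose nonzero ideals are generated on either side by the powers of a prime element $\pi$, and $\overline D=\OO_D/\pi\OO_D$ is a field of degree $s$ over $\overline K$.

\begin{lemma}\label{lem:tau}
The automorphism $\tau$ of $K$ extends to an automorphism of $D$ of order $d$.
\end{lemma}

\begin{proof}
As $d$ is coprime to $s$, there is a skew field $D_0$ with centre $k$ and Schur index $s$ such that $d\cdot\inv D_0=\inv D$. Then $K\otimes_kD_0$ has the same invariant and dimension as $D$, so the two are isomorphic over $K$. Take $\tau\otimes\id$.
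\end{proof}

From here on, $\tau$ denotes an arbitrary extension of order $d$. It preserves $\OO_D$ and $\pi\OO_D$.

\section{The skew power series ring}\label{sec:skew}

Put $\delta=\tau-\id$. The ring $R=\OO_D[[X;\tau,\delta]]$ consists of the series $\sum_{i\ge0}a_iX^i$ with $a_i\in\OO_D$, and carries the topology of coefficientwise convergence. Its multiplication is the continuous extension of the rule $Xa=\tau(a)X+\delta(a)$, namely
\begin{equation}\label{eq:product}
\Big(\sum_ia_iX^i\Big)\Big(\sum_lb_lX^l\Big)=\sum_{j,l\ge0}\ \sum_{i\ge j}\binom ij a_i\,\tau^j\delta^{i-j}(b_l)\,X^{j+l}.
\end{equation}
The inner sums converge uniformly, since $\delta^d\equiv\tau^d-\id=0$ modulo $p$. The ordinary power series ring $\OO_k[[X]]$ is a subring of $R$. Its unit $u=1+X$ satisfies $ua=\tau(a)u$ for $a\in\OO_D$, so that $D[u^{\pm1};\tau]\subseteq R[1/p]$.

\begin{lemma}\label{lem:domain}
If $K/k$ is totally ramified, then $R$ is a domain.
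\end{lemma}

\begin{proof}
As $\overline K=\overline k$, the group $\Gal(\overline D/\overline k)$ has order $s$, which is coprime to the order of $\tau$. So $\tau$ acts trivially on $\overline D$. By \eqref{eq:product}, reducing coefficients is then a ring homomorphism from $R$ to the commutative domain $\overline D[[X]]$.

Let $f,g\in R$ be nonzero, and write $g=\pi^jg_1$ with $\overline{g_1}\ne0$. We have $f\pi^j\neq0$, because $\pi^j$ divides a power of $p$ and $R$ has no $p$-torsion. Write $f\pi^j=\pi^if_1$ with $\overline{f_1}\ne0$. Then $f_1g_1$ has nonzero reduction, and so $fg=\pi^if_1g_1\ne0$.
\end{proof}

\begin{proposition}\label{prop:quot}
Assume that $K/k$ is totally ramified, and let $c$ be a principal unit of $k$. View $D[u^{\pm1};\tau]$ as an $F[\gamma_0^{\pm1}]$-algebra via $\gamma_0\mapsto cu^N$. Then
\[L\otimes_{F[\gamma_0^{\pm1}]}D[u^{\pm1};\tau]\simeq\Quot(R),\]
and this ring is a skew field of Schur index $sd$.
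\end{proposition}

\begin{proof}
The element $t=cu^N-1\in\OO_k[X]$ is central in $R$ because $d\mid N$. It reduces to $X^N$ in $\overline k[X]$ because $\overline c=1$ and $N$ is a power of $p$. Hence $T\mapsto t$ makes $R$ a $\Lambda_0$-algebra. By Weierstra\ss{} division \cite[Proposition~7.2]{Was}, each element of $\OO_k[[X]]$ is uniquely of the form $r+tf$, with $r$ a polynomial of degree less than $N$ and $f\in\OO_k[[X]]$. Iterating, we see that $\OO_k[[X]]$ is free over $\OO_k[[T]]$ on $1,u,\dots,u^{N-1}$.

Let $(b_i)$ be an $\OO_F$-basis of $\OO_D$. Since $R=\OO_D\otimes_{\OO_k}\OO_k[[X]]$ as a right $\OO_k[[X]]$-module, the elements $b_iu^j$ with $0\le j<N$ form a $\Lambda_0$-basis of $R$. They are therefore an $L$-basis of $\Quot(R)=L\otimes_{\Lambda_0}R$. They are also an $F[\gamma_0^{\pm1}]$-basis of the subring $D[u^{\pm1};\tau]$, which proves the isomorphism. By Lemma~\ref{lem:domain}, the ring
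\[\Quot(R)=\bigoplus_{j=0}^{N-1}(L\otimes_FD)u^j\]
is a domain. Being finite dimensional over $L$, it is a skew field.

An element $\sum_j x_ju^j$ of this direct sum commutes with $K$ if and only if $x_j=0$ whenever $d\nmid j$. If so, it commutes with $D$ and $u$ if and only if every $x_j$ lies in $L\otimes_Fk$. Thus the centre has dimension $(N/d)(k:F)$ over $L$, whereas $\Quot(R)$ has dimension $Ns^2d(k:F)$. The ratio is $(sd)^2$.
\end{proof}

\section{The discrete group algebra}\label{sec:discrete}

\subsection{Matrices over skew Laurent polynomials}
By Lemma~\ref{lem:clifford}(ii), the elements $\gamma^i\epsilon\gamma^{-j}$ with $0\le i,j<v$ are a full set of matrix units in $B\epsilon_\chi$. So there is an isomorphism of $F[\gamma_0^{\pm1}]$-algebras
\[M_v(\epsilon B\epsilon)\xrightarrow{\ \sim\ }B\epsilon_\chi,\qquad (x_{ij})\mapsto\sum_{i,j}\gamma^ix_{ij}\gamma^{-j}.\]
The same lemma gives $\epsilon B\epsilon=\bigoplus_{j\in\ZZ}A\gamma^{vj}$.

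Let $\tau$ act entrywise on $A=M_n(D)$. On the centre this agrees with conjugation by $\gamma^v$, by Lemma~\ref{lem:clifford}(iii). The Skolem--Noether theorem thus provides $a\in A^\times$ such that the unit $u=a\gamma^v$ of $\epsilon B\epsilon$ satisfies $ux=\tau(x)u$ for all $x\in A$. Since $Au^j=A\gamma^{vj}$, we get $\epsilon B\epsilon=A[u^{\pm1};\tau]=M_n(D[u^{\pm1};\tau])$. In particular, $\gamma_0\epsilon=cu^N$ for some $c\in A^\times$. Both $\gamma_0\epsilon$ and $u^N$ commute with $A$ and $u$, hence so does $c$, which means that $c\in k^\times$. Altogether,
\begin{equation}\label{eq:laurent}
B\epsilon_\chi\simeq M_{nv}\big(D[u^{\pm1};\tau]\big),\qquad\text{with $\gamma_0$ acting as the scalar $cu^N$.}
\end{equation}

\subsection{Scaling the variable}
In this construction we may replace $u$ by $bu$ for any $b\in K^\times$. As $(bu)^d=\Nm(b)u^d$, this replaces $c$ by $c\Nm(b)^{-N/d}$.

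\begin{proposition}\label{prop:scaling}
If $K/k$ is totally ramified, then $u$ can be chosen so that $c$ is a principal unit.
\end{proposition}

\begin{proof}
Let $\rho$ be a representation over $F^\al$ affording $\chi$. It has finite image, it is irreducible on the dense subgroup $H\rtimes\gamma^\ZZ$, and $\rho(\epsilon_\chi)=1$. Under \eqref{eq:laurent}, the scalar $u^d$ corresponds to the central unit $z=\sum_{i=0}^{v-1}\gamma^iu^d\gamma^{-i}$ of $B\epsilon_\chi$, and $z^j\in F[H]\gamma^{vdj}$ for all $j\in\ZZ$. By Schur's lemma, $\rho(z)$ is a scalar $\lambda\neq0$. On the $\eta$-isotypic subspace of $\rho$, the element $\gamma_0\epsilon=cz^{N/d}$ acts as $c\lambda^{N/d}$. This number is therefore a root of unity, and
\begin{equation}\label{eq:c}
|c|=|\lambda|^{-N/d}.
\end{equation}
Moreover, since $\chi(F[H])\subseteq k$, we have
\begin{equation}\label{eq:values}
\chi(g)=\lambda^j\chi(gz^{-j})\in\lambda^jk\qquad\text{for all }g\in H\gamma^{vdj}.
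\end{equation}

As $\chi(z)=\lambda\chi(1)\ne0$, there exists $g\in H\gamma^{vd}$ with $\chi(g)\ne0$. Let $r$ be the prime-to-$p$ part of the order of $\rho(g)$, and choose an integer $m$ with $m\equiv2\pmod p$ and $m\equiv1\pmod r$. Since $p$ is odd, $m\in\ZZ_p^\times$. Over $\QQ_p$, the $p$-power roots of unity generate a totally ramified extension with group $\ZZ_p^\times$, and the $r$th roots of unity generate an unramified one. Hence some $\sigma\in\Gal(F^\al/\QQ_p)$ raises each eigenvalue of $\rho(g)$ to its $m$th power, and
\[|\chi(g^m)|=|\sigma(\chi(g))|=|\chi(g)|\neq0.\]
By \eqref{eq:values}, we have $\chi(g^m)/\chi(g)\in\lambda^{m-1}k^\times$, so $|\lambda|^{m-1}\in|k^\times|$. By \eqref{eq:c}, also $|\lambda|^{N/d}\in|k^\times|$. The exponent $m-1$ is coprime to the $p$-power $N/d$, and therefore $|\lambda|\in|k^\times|$.

Because $K/k$ is totally ramified, there is now a $b\in K^\times$ with $|\Nm(b)|=|\lambda|^{-1}$. By \eqref{eq:c}, replacing $u$ by $bu$ makes $c$ a unit. The $N$th power map is bijective on $\overline k$, so there is $\zeta\in\OO_k^\times$ with $\overline\zeta{}^N=\overline c$. A further replacement of $u$ by $\zeta u$ turns $c$ into the principal unit $c\zeta^{-N}$.
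\end{proof}

\begin{remark}
The substitution $\gamma_0\mapsto c(1+X)^N$ also occurs in the proof of \cite[Proposition~6.9]{For}, with no condition on $c$. It converges on $\Lambda_0$ only when $c$ is a principal unit, so a normalisation such as Proposition~\ref{prop:scaling} is needed there too.
\end{remark}

\section{The Wedderburn decomposition}\label{sec:proof}

\subsection{Proof of the theorem}
Choose $u$ as in Proposition~\ref{prop:scaling}. Then \eqref{eq:base-change}, \eqref{eq:laurent} and Proposition~\ref{prop:quot} yield
\[\Q^F(\G)\epsilon_\chi=L\otimes_{F[\gamma_0^{\pm1}]}B\epsilon_\chi\simeq M_{nv}\big(L\otimes_{F[\gamma_0^{\pm1}]}D[u^{\pm1};\tau]\big)\simeq M_{nv}(\Quot(R)),\]
where $\Quot(R)$ is a skew field of Schur index $sd$. By the uniqueness in Wedderburn's theorem, $n_\chi=nv$, $D_\chi\simeq\Quot(R)$ and $s_\chi=sd$. \qed

\subsection{The ramification hypothesis}
The following example is independent of the proof above. It contradicts \cite[Theorem~1.1]{For2} as stated in the version cited.

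\begin{example}\label{ex:unramified}
Take $p=3$ and $F=\QQ_3$. Let $H=\langle h\rangle$ be cyclic of order $7$, with $\gamma h\gamma^{-1}=h^2$, and let $n_0=1$. Let $\chi$ be an irreducible character of degree $3$ of the group $\G/\Gamma^3$ of order $21$. Then $\eta$ is a faithful linear character of $H$, the field $K=\QQ_3(\zeta_7)$ is unramified of degree $6$ over $\QQ_3$, and $\tau(\zeta_7)=\zeta_7^2$. Thus $n=s=v=1$ and $d=3$, and
\[\Q^F(\G)\epsilon_\chi=\bigoplus_{j=0}^2(L\otimes_FK)\gamma^j,\qquad\gamma^3=1+T,\]
is a cyclic algebra of degree $3$, in which $\gamma$ acts on $K$ as $\tau$. Assertion (i) would make it a skew field.

As $K/k$ is unramified, $\Tr\colon\OO_K\to\OO_k$ is surjective. For $b\in\OO_K$ and $i\ge1$, we have $\Nm(1+bT^i)\equiv1+\Tr(b)T^i\pmod{T^{i+1}}$. Successive approximation therefore produces $y\in1+T\OO_K[[T]]$ with $\Nm(y)=(1+T)^{-1}$. The element $x=y\gamma$ satisfies $x^3=\Nm(y)\gamma^3=1$, that is,
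\[(1-x)(1+x+x^2)=0.\]
Neither factor is zero, by the direct sum decomposition. So the algebra splits, and we find $n_\chi=3$ and $s_\chi=1$, whereas $n_\eta v_\chi=1$ and $s_\eta(F(\eta):F_\chi)=3$.
\end{example}

\end{document}
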